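\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\Block}{\mathit{Block}}
\newcommand{\NE}{\overline{NE}}
\newcommand{\amin}{a_{\min}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\er}{\hfill$\Diamond$}

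\title{Staircases in Hirzebruch surfaces via a nodal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_b$ be the blowup of the projective plane with weight $b$. Magill, McDuff and Weiler proved that the ellipsoidal capacity function of $H_b$ is obstructed at its accumulation point for an open dense set of $b$ with Cantor-like complement, and that all other $b$, apart from one explicit sequence, have infinite staircases. We give a short proof of their theorem. The cone theorem, applied to blowups at the node of an anticanonical curve, bounds the capacity function in terms of one linear function and the obstructions from certain curves through the node. The structure of the blocked set and the existence of the staircases then follow from B\'ezout's theorem and a $3\times3$ Gram determinant. The proof constructs no recursive family of classes, and uses neither almost toric fibrations nor Cremona reduction.
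\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and statement of main theorem}
For $0\le b<1$ let $H_b=\CP^2(1)\#\overline{\CP}{}^2(b)$, and for $z\ge1$ let $E(1,z)\subset\mathbb C^2$ be the ellipsoid $\{\pi|\zeta_1|^2+\pi|\zeta_2|^2/z<1\}$. The {\bf ellipsoidal capacity function} of $H_b$ is
\[
c_b(z):=\inf\{\la\mid E(1,z)\text{ embeds symplectically in }\la H_b\}.
\]
It is continuous and nondecreasing, $c_b(z)/z$ is nonincreasing, and $c_b$ is bounded below by the volume curve $V_b(z):=\sqrt{z/(1-b^2)}$. We say that $H_b$ has a {\bf staircase} if $c_b$ has infinitely many nonsmooth points above $V_b$. The staircase is {\bf ascending} or {\bf descending} according as these points form an increasing or a decreasing sequence. The first example, for $b=0$, is due to McDuff--Schlenk \cite{ball}.

The line
\[
\ell_b(z):=\frac{1+z}{3-b}
\]
meets $V_b$ at exactly one point $z=\acc(b)>1$. It lies below $V_b$ on $[1,\acc(b))$ and above $V_b$ on $(\acc(b),\infty)$. The function $\acc$ decreases on $[0,1/3]$ from $\phi^4$ to $\amin:=3+2\sqrt2$, where $\phi$ is the golden ratio, and it increases to $\infty$ on $[1/3,1)$. Put
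\[
\Block:=\{b\in[0,1)\mid c_b(\acc(b))>V_b(\acc(b))\}.
\]
Cristofaro-Gardiner--Holm--Mandini--Pires \cite[Thm.~1.13]{AADT} showed that if $H_b$ has a staircase, then the staircase accumulates at $\acc(b)$ and $b\notin\Block$.

The set $\Block$ was studied in \cite{ICERM,MM}. Magill--McDuff \cite{MM} found that it has {\bf symmetries}, generated by a shift $S(z)=6-1/z$ and a reflection $R(z)=(6z-35)/(z-6)$. Their action on $b$ is described in \S\ref{ss:symm}. The {\bf special rational points} are the numbers $S^i(6)$, $i\ge0$, that is, $6,\ 35/6,\ 204/35,\dots$; they decrease to $\amin$. Our aim is to give a new proof of the following result of Magill--McDuff--Weiler \cite[Thm.~1.1.1]{MMW}.

\begin{thm}\label{thm:main}
\begin{itemize}
\item[(i)] $\Block$ is open and dense in $[0,1)$, and the symmetries preserve it.
\item[(ii)] Suppose that $b\notin\Block$ and that $\acc(b)$ is not a special rational point. Then $H_b$ has a staircase. If $b\ne0,1/3$ is not an endpoint of a component of $\Block$, then $H_b$ has both an ascending and a descending staircase. If $b$ is an endpoint of a component $J$, then $H_b$ has an ascending or a descending staircase whose steps lie outside $\acc(J)$.
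\item[(iii)] For each $n\ge0$ the set $\{b\in\Block\mid b>1/3,\ \acc(b)\in[2n+6,2n+8]\}$ is homeomorphic to $[-1,2]\smallsetminus C$, where $C$ is the middle third Cantor set.
\item[(iv)] If a staircase accumulates at a rational point, then this point is special and the staircase is descending.
\end{itemize}
\end{thm}

\begin{rmk}
The wording of (ii) in \cite{MMW} does not single out $b=0$. This value has to be treated like an endpoint, because $H_0$ has no descending staircase \cite{ball}. In \cite[\S2.3]{MMW} it appears as the endpoint of the interval of a formal blocking class. \er
\end{rmk}

\subsection{Further results}
An integral tuple $\bE=(d,m,p,q)$, with $p\ge q\ge1$ coprime, is a {\bf quasi-perfect class} with {\bf center} $p/q$ if
\begin{equation}\label{eq:qp}
3d-m=p+q,\qquad d^2-m^2=pq-1 .
\end{equation}
These equations force $d>0$ and $|m|\le d$, and they have at most two solutions with a given center. Each such class gives a lower bound
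\[
\mu_{\bE,b}(z):=\frac{\min(qz,p)}{d-mb}\ \le\ c_b(z).
\]

Fix a nodal anticanonical curve $D$ in the complex one-point blowup of $\CP^2$. We call $\bE$ {\bf well-placed} if it is represented by a rational curve that meets $D$ only at the node, in a single branch of type $(p,q)$; see Definition~\ref{def:wp}. Let $M_b$ be the supremum of the functions $\mu_{\bE,b}$ over all well-placed classes. Everything in this paper rests on the next result. The ancestors of $z$ are the fractions on the Stern--Brocot path to $z$; see \S\ref{ss:wp}.

\begin{thm}\label{thm:bound}
For all $b\in[0,1)$ and $z\ge1$,
\[
M_b(z)\ \le\ c_b(z)\ \le\ \max\bigl(\ell_b(z),M_b(z)\bigr).
\]
When $z$ is rational, the upper bound needs only those well-placed classes whose centers are ancestors of $z$.
\end{thm}

In particular $c_b=M_b$ on $[1,\acc(b)]$ for every $b$, and $c_b=M_b$ wherever $M_b>\ell_b$.

\subsection{Nature of the proofs}
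The proof in \cite{MMW} builds a tree of quasi-perfect classes by mutation. It shows that they are exceptional by means of the almost toric full fillings of \cite{M1}, and locates them using continued fractions. It then needs long estimates to show that no other exceptional class hides the steps. Magill \cite{M2} has since realized all these classes directly in almost toric diagrams, and has characterized the unblocked $b$ by limits of such diagrams \cite{M3}. Both papers take the classification in \cite{MMW} as input.

We do not construct the classes at all. Theorem~\ref{thm:bound} shows that $\Block$ is a union of intervals, one for each well-placed class, and that no other class can hide a step lying above $\ell_b$. B\'ezout's theorem forces these intervals to have disjoint closures. The cone theorem forces them to cover all rational points that are not special. These two facts give the Cantor structure. Ascending staircases are then automatic. For descending staircases we show that enough steps lie above $\ell_b$. This works for all but one value of $b$, which we treat by hand. The method does not produce the explicit list of steps found in \cite{MMW}.

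We quote three results: the standard description of $c_b$ by exceptional classes (Theorem~\ref{thm:crit}), the cone theorem for surfaces, and, for part (iv) only, the accumulation theorem stated above.

Several ingredients have earlier sources. Well-placed curves, and the name, come from McDuff--Siegel \cite{MS1,MS2}. Monomial valuations and weighted blowups are used for related questions in \cite{DHKRS,Ev,Peng}; in particular Evans \cite{Ev} obtains ellipsoids in $\CP^2$ from a nodal cubic. Lemma~\ref{lem:cone} is a standard type of statement for surfaces with an anticanonical cycle; compare \cite{GHK}. The coordinate $t$ is from \cite{MM}. The form $\chi$ appears as a matrix in \cite[\S2.1]{MMW}, where it is attributed to Pires, and the comparison with $\ell_b$ is the slope estimate of \cite{MM,MMW}. Step~4 in \S\ref{ss:desc} adapts \cite[Prop.~21]{ICERM}, and the staircase in that step was first found in \cite{ICERM}. Our picture of the intervals was guided by the analogy with exceptional bundles on the plane \cite{DLP}. What appears to be new is Theorem~\ref{thm:bound} and the deduction of Theorem~\ref{thm:main} from it.

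\section{Description of the classes}

\subsection{Exceptional classes}
The {\bf weight expansion} $(w_1(z),w_2(z),\dots)$ lists the sides of the squares obtained by repeatedly cutting the largest square off a $1\times z$ rectangle, followed by zeros if $z$ is rational. Each $w_i$ is continuous in $z$, and $\sum w_i^2=z$. For $z=p/q$ the integers $W_i:=qw_i$ satisfy $\sum W_i=p+q-1$ and $\sum W_i^2=pq$.

A class $\bG=dL-mE_0-\sum_{i\ge1}m_iE_i$ with $d>0$ in a blowup of $\CP^2$ is {\bf Diophantine} if $\bG\cdot\bG=-1$ and $c_1(\bG)=1$. It is {\bf exceptional} if it is also represented by a symplectically embedded sphere. Distinct exceptional classes have nonnegative intersection. We say that $\bG$ is {\bf ordered} if $m\ge0$ and $m_1\ge m_2\ge\dots\ge0$, and we write
\[
\nu_{\bG,b}(z):=\frac{\sum m_iw_i(z)}{d-mb}.
\]
The following is due to McDuff \cite{Mell}, Cristofaro-Gardiner \cite{CG} and Hutchings \cite{Hut}; see \cite[\S2.1]{MPW} for this formulation.

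\begin{thm}\label{thm:crit}
Let $z\ge1$ be rational. Then $c_b(z)$ is the supremum of $V_b(z)$ and of the numbers $\nu_{\bG,b}(z)$, where $\bG$ ranges over the ordered exceptional classes. Moreover $\nu_{\bG,b}(z)\le c_b(z)$ for every Diophantine class $\bG$.
\end{thm}

If $\bE$ is quasi-perfect, then $\widetilde\bE:=dL-mE_0-\sum W_iE_i$ is Diophantine, so $c_b(p/q)\ge p/(d-mb)$. The monotonicity of $c_b(z)$ and $c_b(z)/z$ then gives $\mu_{\bE,b}\le c_b$ everywhere.

We have the identity
\begin{equation}\label{eq:dmb}
(d-mb)^2=(1-b^2)(d^2-m^2)+(m-db)^2 .
\end{equation}
Since $\sum m_i^2=d^2-m^2+1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\frac{\nu_{\bG,b}(z)^2}{V_b(z)^2}\ \le\ 1+\frac{1-b^2-(m-db)^2}{(d-mb)^2}.
\end{equation}
The same bound holds for $\mu_{\bE,b}$, with equality at the center, because $\min(qz,p)^2\le pqz$. As $d-mb\ge(1-b)d$, we obtain {\bf local finiteness}: given $b$ and $\eta>0$, only finitely many quasi-perfect classes, and only finitely many ordered exceptional classes, have an obstruction that somewhere exceeds $(1+\eta)V_b$.

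\subsection{Well-placed classes}\label{ss:wp}
Given $z\ge1$, start with the interval $(\frac01,\frac10)$. Repeatedly divide the current interval at the mediant of its ends and keep the part containing $z$, stopping if the mediant equals $z$. The mediants that occur are the {\bf ancestors} of $z$. An ancestor of an ancestor of $z$ is an ancestor of $z$, and the ancestors of an integer $p$ are $1,\dots,p$. The left end $p_0/q_0$ of the interval with mediant $p/q$ is the {\bf lower parent} of $p/q$; it satisfies $pq_0-p_0q=1$. If $z$ is irrational, its ancestors below $z$ increase to $z$ and those above $z$ decrease to $z$.

Let $X$ be the complex blowup of $\CP^2$ at a smooth point of a nodal cubic, with exceptional curve $E_0$. The strict transform $D$ of the cubic is an ample anticanonical curve. Near its node $o$ choose analytic coordinates in which $D=\{\zeta_1\zeta_2=0\}$.

For rational $z\ge1$ we construct $\pi:Y_z\to X$ by blowing up $o$, and then successive nodes of the total transform of $D$, following the path to $z$. This creates one curve $F_r$ for each ancestor $r$ of $z$. If $r=p/q$, then $\zeta_1$ and $\zeta_2$ vanish along $F_r$ to orders $q$ and $p$. The $F_r$ and the strict transform $\widetilde D$ form an anticanonical cycle, which we call the {\bf boundary}. Let $E_1,E_2,\dots$ be the total transforms of the successive exceptional curves, and for $\la>0$ put
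\[
\alpha:=\la(L-bE_0)-\sum w_i(z)E_i .
\]

We recall the standard intersection numbers; see \cite{CA,DHKRS}. The weights satisfy the proximity equalities, so $\alpha\cdot F_r=0$ for $r\ne z$, while $\alpha\cdot F_z>0$. If $\Gamma\subset X$ is an irreducible curve in class $dL-mE_0$, with strict transform $\widetilde\Gamma$, then
\begin{equation}\label{eq:val}
\alpha\cdot\widetilde\Gamma=\la(d-mb)-v_z(\Gamma).
\end{equation}
Here $v_z(\Gamma)$ is the least value of $i+jz$ over the monomials $\zeta_1^i\zeta_2^j$ in a local equation of $\Gamma$ at $o$. For example,
\begin{equation}\label{eq:DE0}
\alpha\cdot\widetilde D=\la(3-b)-(1+z),\qquad \alpha\cdot E_0=\la b .
\end{equation}

\begin{definition}\label{def:wp}
A tuple $\bE=(d,m,p,q)$, with $p\ge q\ge1$ coprime, is {\bf well-placed} if there is an irreducible curve $\Gamma_\bE\ne D$ in $X$, in class $dL-mE_0$, whose strict transform in $Y_{p/q}$ is a $(-1)$-curve that meets $F_{p/q}$.
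\end{definition}

By adjunction this $(-1)$-curve meets the boundary exactly once, transversally. So its class is $\widetilde\bE$. Hence $\bE$ is quasi-perfect and $\widetilde\bE$ is exceptional. Further, $\Gamma_\bE$ has a single branch at $o$, with equation $\zeta_2^q-c\,\zeta_1^p+\dots=0$, where $c\ne0$ and the omitted terms lie above the Newton segment. Therefore \eqref{eq:val} gives, on every $Y_z$,
\begin{equation}\label{eq:aE}
\alpha\cdot\widetilde\Gamma_\bE=\la(d-mb)-\min(qz,p)=(d-mb)\bigl(\la-\mu_{\bE,b}(z)\bigr).
\end{equation}
Also $m=\Gamma_\bE\cdot E_0\ge0$. If $\bE',\bE$ are well-placed and $p'/q'<p/q$, then their curves meet at $o$ with multiplicity $\min(pq',p'q)=p'q$. By B\'ezout's theorem,
\begin{equation}\label{eq:bezout}
dd'-mm'\ge p'q .
\end{equation}

\begin{lemma}\label{lem:cone}
The closed cone of curves $\NE(Y_z)$ is generated by finitely many classes: the boundary components, $E_0$, and the curves $\widetilde\Gamma_\bE$ for the well-placed $\bE$ whose centers are ancestors of $z$.
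\end{lemma}

\begin{proof}
Let $\gamma$ span an extremal ray. If $\gamma\cdot G<0$ for some boundary component $G$, then $\gamma$ is a multiple of $G$. Indeed, $\NE(Y_z)$ is the sum of $\R_{\ge0}G$ and the part of the cone on which $G$ is nonnegative.

So suppose that $\gamma\cdot G\ge0$ for all such $G$. Since $D$ is ample, some linear combination of $\pi^*D$ and the $F_r$ is ample. This is a combination of boundary components, so $\gamma\cdot G>0$ for some $G$. As the boundary is anticanonical, $K\cdot\gamma<0$. On a smooth projective surface of Picard number at least $3$, every $K$-negative extremal ray is spanned by a $(-1)$-curve \cite[Thms.~1.24, 1.28]{KM}.

This curve is not a boundary component, so it meets the boundary once. If it meets $\widetilde D$, then it misses every $F_r$. It is then a $(-1)$-curve of $X$, and hence is $E_0$. If it meets $F_r$, then it maps isomorphically to a $(-1)$-curve in $Y_r$, and so comes from a well-placed class with center $r$.
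\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We have already proved the lower bound. The function $M_b$ is nondecreasing and $M_b(z)/z$ is nonincreasing, so $M_b$ is continuous. Thus we may assume that $z$ is rational.

Let $\la$ be the maximum of $\ell_b(z)$ and of the numbers $\mu_{\bE,b}(z)$, for well-placed $\bE$ centered at ancestors of $z$. By \eqref{eq:DE0} and \eqref{eq:aE}, $\alpha$ is nonnegative on all the generators in Lemma~\ref{lem:cone}. Hence $\alpha$ is nef. In particular $\alpha^2\ge0$, which says that $\la\ge V_b(z)$.

Now let $\bG$ be an exceptional class. Blow up $Y_z$ further if $\bG$ has more entries than $z$ has weights; the pullback of $\alpha$ is still nef. Since $(K-\bG)\cdot L<0$, the class $K-\bG$ is not effective. Riemann--Roch then gives $h^0(\bG)\ge1+\frac12(\bG\cdot\bG+c_1(\bG))=1$. Thus $\alpha\cdot\bG\ge0$, that is, $\la\ge\nu_{\bG,b}(z)$. Theorem~\ref{thm:crit} gives $c_b(z)\le\la$.
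\end{proof}

\subsection{The blocked intervals}\label{ss:int}
Consider the three-dimensional space of real vectors $\bx=(d,m,p,q)$ with $3d-m=p+q$. We also use the coordinates $(p,q,t)$, where $t:=3m-d$, so that
\[
d=\tfrac18\bigl(3(p+q)+t\bigr),\qquad m=\tfrac18(p+q+3t).
\]
Put $\sigma:=p^2-6pq+q^2$ and $[\bx,\bx']:=pq'-p'q$, and define a bilinear form by
\begin{equation}\label{eq:chi}
\chi(\bx,\bx'):=pq'-dd'+mm'=\tfrac18\bigl(tt'-(p+q)(p'+q')\bigr)+pq' .
\end{equation}
Then $\chi(\bx,\bx')-\chi(\bx',\bx)=[\bx,\bx']$ and $8\chi(\bx,\bx)=t^2-\sigma$. The vector $\bT$ with $(p,q,t)=(0,0,8)$ satisfies $\chi(\bT,\bx)=\chi(\bx,\bT)=t$.

In the coordinates $(p,q,t)$ the matrix of $\chi$ has determinant $1/64$. So any three vectors satisfy
\begin{equation}\label{eq:gram}
\det\bigl(\chi(\bx_i,\bx_j)\bigr)=\tfrac1{64}\det(\bx_1,\bx_2,\bx_3)^2 .
\end{equation}
For the triple $\bx,\bx',\bT$, with $A=\chi(\bx,\bx')$ and $B=\chi(\bx',\bx)$, this reads
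\begin{equation}\label{eq:gramT}
8\bigl(\chi(\bx,\bx)\chi(\bx',\bx')-AB\bigr)-t'^2\chi(\bx,\bx)-t^2\chi(\bx',\bx')+(A+B)tt'=(A-B)^2 .
\end{equation}

A quasi-perfect class has $\chi(\bE,\bE)=1$, that is, $t^2=\sigma+8$. Hence its center exceeds $\amin$ exactly when $|t|\ge3$. The sign of $t$ is called the {\bf sign} of $\bE$. A class is determined by its center and its sign.

For $z\ge\amin$ and $\eps=\pm1$, let $\bu_\eps(z)$ be the vector with
\[
(p,q,t)=\bigl(z,1,\eps h(z)\bigr),\qquad h(z):=\sqrt{z^2-6z+1}.
\]
It is null for $\chi$. The function $h$ is strictly concave, with $h'>1$ and $h(z)<z-3$. For $b\in[0,1)$ put $z=\acc(b)$ and $\la=V_b(z)=\ell_b(z)$. Then
\[
\bu(b):=(\la,\la b,z,1)=\bu_\eps(z),
\]
where $\eps$ is the sign of $3b-1$. We call $\eps$ the {\bf sign} of $b$.

Given a quasi-perfect $\bE$ and a vector $\bu=\bu_\eps(z)$, write $\tau=\eps h(z)$ and
\begin{equation}\label{eq:AB}
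\begin{aligned}
A&:=\chi(\bu,\bE)=\tfrac18\bigl(t\tau-(1+z)(p+q)\bigr)+qz,\\
B&:=\chi(\bE,\bu)=\tfrac18\bigl(t\tau-(1+z)(p+q)\bigr)+p .
\end{aligned}
\end{equation}
We say that $\bE$ {\bf blocks} $\bu$ if $\min(A,B)>0$, and that $\bE$ {\bf touches} $\bu$ if $\min(A,B)=0$. When $\bu=\bu(b)$ we have $A=qz-\la(d-mb)$ and $B=p-\la(d-mb)$. So in that case these conditions mean that $\mu_{\bE,b}(z)>V_b(z)$ and $\mu_{\bE,b}(z)=V_b(z)$, respectively. With $N:=A+B$, equation \eqref{eq:gramT} becomes
\begin{equation}\label{eq:star}
N\,t\tau=N^2+\tau^2+4AB=2N^2+\tau^2-(A-B)^2 .
\end{equation}

\begin{lemma}\label{lem:touch}
Suppose that $\bE$ blocks or touches $\bu_\eps(z)$. Then $z>\amin$, the sign of $\bE$ is $\eps$, and $|t|\ge2$. Further:
\begin{itemize}
\item[(i)] If $|t|=2$, then $B=0<A$ and $z$ is a special rational point.
\item[(ii)] If $|t|\ge3$ and $\bE$ touches $\bu_\eps(z)$, then $z$ is irrational.
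\end{itemize}
\end{lemma}

\begin{proof}
If $N=0$, then $A=B=0$, and \eqref{eq:star} gives $\tau=0$. Thus $p/q=z=\amin$, which is absurd. So $N>0$, and \eqref{eq:star} gives $t\tau>0$ and
\begin{equation}\label{eq:t2}
|t|\ \ge\ \frac N{|\tau|}+\frac{|\tau|}N\ \ge\ 2,
\end{equation}
where the first inequality is an equality exactly when $AB=0$.

If $|t|=2$, then $AB=0$ and $N=|\tau|$. Since $p/q<\amin<z$, we get $B=0$ and $|\tau|=A=qz-p$. Substituting in \eqref{eq:AB} gives $z(p-q)=5p-q$, so $p>q$. Now $\sigma=-4$. Any solution of $\sigma=-4$ with $p>q>0$ gives the smaller solution $(q,6q-p)$, with $q\ge6q-p>0$. Hence $(p,q)=S^i(1,1)$ for some $i\ge1$, where $S(p,q)=(6p-q,p)$. Therefore
\[
(5p-q,\,p-q)=S(p,q)-(p,q)=S^i(4,0)=4S^{i-1}(6,1),
\]
and $z$ is special.

In case (ii), equality holds on the left of \eqref{eq:t2}. So $N/|\tau|$ is irrational, because $t^2-4$ is not a square. If $z$ were rational, then $N=|qz-p|$ would be rational, and so would $\tau$, by \eqref{eq:AB} and $AB=0$.
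\end{proof}

\begin{lemma}\label{lem:int}
Let $\bE$ be quasi-perfect, with center $p/q>\amin$ and sign $\eps$. There are irrational numbers $\amin<z^-_\bE<p/q<z^+_\bE$ such that $\chi(\bu_\eps(z),\bE)$ has the sign of $z-z^-_\bE$, and $\chi(\bE,\bu_\eps(z))$ has the sign of $z^+_\bE-z$.
\end{lemma}

\begin{proof}
At $z=p/q$ we have $8A=8B=(|t|\sqrt\sigma-\sigma)/q>0$. At $z=\amin$ we have $8B=(7-\amin)(p-\amin q)>0$, and hence $A<0$ by Lemma~\ref{lem:touch}. The function $B$ is concave in $z$. It tends to $-\infty$, because $(p+q)^2-t^2=8(pq-1)>0$. The function $A$ is increasing, because $h'>1$ and $|t|>p-7q$; for the last inequality note that $t^2-(p-7q)^2=8q(p-6q)+8$. So $A$ and $B$ each have a single zero, and these are irrational by Lemma~\ref{lem:touch}~(ii).
\end{proof}

Thus $\bE$ blocks $\bu_\eps(z)$ exactly when $z$ lies in $I_\bE:=(z^-_\bE,z^+_\bE)$. Let $J_\bE$ be the set of $b$ of sign $\eps$ with $\acc(b)\in I_\bE$.

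\begin{prop}\label{prop:two}
Let $\bE',\bE$ be well-placed classes of the same sign, with centers $\amin<p'/q'<p/q$.
\begin{itemize}
\item[(i)] The closures of $I_{\bE'}$ and $I_\bE$ are disjoint.
\item[(ii)] If the lower parent $p_0/q_0$ of $p/q$ lies in $I_{\bE'}$ and $p_0/q_0\ge p'/q'$, then $\chi(\bE',\bE)=0$.
\end{itemize}
\end{prop}

\begin{proof}
The linear map $t\mapsto-t$ preserves $\chi$, so in the following computation we may assume that the sign is positive. Put $\Delta:=[\bE,\bE']>0$ and $e:=-\chi(\bE',\bE)$. Then $\chi(\bE,\bE')=\Delta-e$, and $e$ is a nonnegative integer by \eqref{eq:bezout}.

Let $z\in[p'/q',p/q]$ lie in the closure of $I_{\bE'}$, and let $\bv$ be a positive multiple of $\bu_+(z)$. Write
\[
\bv=k\bE'+j\bE-s\bT,\qquad k=[\bE,\bv]/\Delta\ge0,\quad j=[\bv,\bE']/\Delta\ge0 .
\]
Then
\[
0=\chi(\bv,\bv)=k\chi(\bE',\bv)+j\chi(\bE,\bv)-s\chi(\bT,\bv).
\]
By Lemma~\ref{lem:int} we have $\chi(\bE,\bv)>0$ and $\chi(\bE',\bv)\ge0$, and the second inequality is strict if $j=0$. Since $\chi(\bT,\bv)>0$, it follows that $s>0$. The inequality $\chi(\bE',\bv)\ge0$ now says that
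\begin{equation}\label{eq:kje}
k-je\ge st'>0 .
\end{equation}

To prove (i), suppose that the closures meet. Each interval contains its center, so we can choose $z$ as above in both closures. Then $\chi(\bv,\bE)\ge0$, that is, $j-ke\ge st>0$. Together with \eqref{eq:kje} this forces $e=0$, $k\ge st'$ and $j\ge st$. With $e=0$, equation \eqref{eq:gramT} gives $\Delta tt'+8-t^2-t'^2=\Delta^2$. Hence
\[
\chi(\bv,\bv)=(k-st')^2+(j-st)^2+kj\Delta+s^2(8-t^2-t'^2)\ \ge\ s^2\Delta^2>0,
\]
a contradiction.

To prove (ii), take $\bv=q_0\bu_+(p_0/q_0)$. Then $k=1/\Delta$, and $j$ is an integer multiple of $k$. If $j>0$, then $e=0$ by \eqref{eq:kje}. If $j=0$, then $p_0/q_0=p'/q'$ and $\Delta=1$. In that case $0<\chi(\bE,\bv)=1-e-st$, and again $e=0$.
\end{proof}

\begin{prop}\label{prop:block}
\begin{itemize}
\item[(i)] No well-placed class blocks or touches $\bu(0)$ or $\bu(1/3)$.
\item[(ii)] The components of $\Block$ are the nonempty sets $J_\bE$, where $\bE$ is well-placed with center $>\amin$. They are open intervals with disjoint closures.
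\item[(iii)] If $b\in J_\bE$, where $\bE$ is well-placed and $\acc(b)$ is rational, then the center of $\bE$ is an ancestor of $\acc(b)$.
\end{itemize}
\end{prop}

\begin{proof}
For $b=1/3$, part (i) holds by Lemma~\ref{lem:touch}. For $b=0$ we have $\la=\phi^2$ and $z=\phi^4$. If $A,B\ge0$, then $p>\phi^2d$ and $q>\phi^{-2}d$, since $\phi^2$ is irrational. So $p+q>3d$, which contradicts $m\ge0$.

Since $\ell_b=V_b$ at $\acc(b)$, Theorem~\ref{thm:bound} shows that $b\in\Block$ exactly when some well-placed class blocks $\bu(b)$. If $\acc(b)$ is rational, this class can be chosen with center an ancestor of $\acc(b)$. By Lemma~\ref{lem:touch} its center exceeds $\amin$, and by Proposition~\ref{prop:two}~(i) it is unique. Parts (ii) and (iii) now follow from (i), Lemma~\ref{lem:int} and Proposition~\ref{prop:two}~(i).
\end{proof}

\subsection{Rational points}

\begin{prop}\label{prop:rat}
Suppose that $b\notin\Block$ and that $z=\acc(b)$ is rational. Then $z$ is special, and $c_b$ is constant on an interval with right endpoint $z$.
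\end{prop}

\begin{proof}
Note that $b\ne0,1/3$. Take $\la=V_b(z)=\ell_b(z)=c_b(z)$. As in the proof of Theorem~\ref{thm:bound}, the class $\alpha$ on $Y_z$ is nef, and now $\alpha^2=0$. A nef class lies in $\NE(Y_z)$. So $\alpha$ is a nonnegative combination of the generators in Lemma~\ref{lem:cone}, and because $\alpha^2=0$, only generators orthogonal to $\alpha$ occur.

The curve $E_0$ does not occur, since $\alpha\cdot E_0=\la b>0$. If only boundary components occurred, then $\pi_*\alpha=\la(L-bE_0)$ would be a multiple of $3L-E_0$, so that $b=1/3$. Hence $\alpha\cdot\widetilde\Gamma_\bE=0$ for some well-placed $\bE$. By \eqref{eq:aE}, this class touches $\bu(b)$.

By Lemma~\ref{lem:touch} we have $|t|=2$, the point $z$ is special, and $p/q<z$. On $[p/q,z]$ we then have $\la=\mu_{\bE,b}\le c_b\le c_b(z)=\la$.
\end{proof}

\begin{lemma}\label{lem:Bn}
For $n\ge0$ the class $\bB_n:=(n+3,n+2,2n+6,1)$ is well-placed.
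\end{lemma}

\begin{proof}
This class is quasi-perfect with positive sign, so it blocks $\bu_+(2n+6)$. By Proposition~\ref{prop:block}, the point $2n+6$ lies in $I_\bE$ for a well-placed $\bE$ of positive sign, whose center is an integer $p$ with $6\le p\le2n+6$. Then $t=p-3$ and $d=p/2$, so $\bE=\bB_j$ for some $j\le n$. At $z=p+2$, formula \eqref{eq:AB} gives $8B=(p-3)\bigl(h(p+2)-(p-1)\bigr)<0$. Hence $z^+_\bE<2j+8$, and so $j=n$.
\end{proof}

\section{The staircases}
Throughout this section we fix $b\notin\Block$. We write $\eps$ for its sign, $z_\infty=\acc(b)$, and $\mu_\bE=\mu_{\bE,b}$. We call the center of $\bE$ a {\bf step} if $c_b=\mu_\bE>V_b$ in a neighborhood of it. A step is a nonsmooth point of $c_b$ above the volume curve.

\subsection{From obstructions to steps}
Let $\psi:=\max(V_b,\ell_b)$. This function equals $V_b$ to the left of $z_\infty$ and $\ell_b$ to the right.

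\begin{lemma}\label{lem:steps}
Let $z_k$ converge to $z_\infty$ from one side, and suppose that $\mu_{\bE_k}(z_k)>\psi(z_k)$ for some well-placed classes $\bE_k$. If no well-placed class with center on that side touches $\bu(b)$, then there are steps converging to $z_\infty$ from that side.
\end{lemma}

\begin{proof}
By local finiteness, only finitely many well-placed classes have an obstruction that is everywhere $\ge\mu_{\bE_k}$. So we may assume that $\mu_{\bE_k}$ is maximal among the obstructions of well-placed classes.

The function $\psi$ increases and $\psi(z)/z$ decreases. Hence $\mu_{\bE_k}/\psi$ is largest at the center of $\bE_k$, and it exceeds $1$ there. If $\mu_\bE\ge\mu_{\bE_k}$ at this center, then $\mu_\bE\ge\mu_{\bE_k}$ everywhere, because $\mu_\bE$ is nondecreasing and $\mu_\bE(z)/z$ is nonincreasing. So, by maximality, every other well-placed obstruction is strictly smaller at this center. By local finiteness, $M_b=\mu_{\bE_k}>\psi$ nearby. Theorem~\ref{thm:bound} now shows that the center of $\bE_k$ is a step.

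The set $\{\mu_{\bE_k}>V_b\}$ is an interval. It contains $z_k$ and the center $p/q$ of $\bE_k$, but not $z_\infty$. So $p/q$ is on the given side of $z_\infty$. If one class occurred for infinitely many $k$, it would touch $\bu(b)$. Hence $pq\to\infty$. Finally, $\mu_{\bE_k}(z_k)>V_b(z_k)$ and \eqref{eq:dmb} give $\min(qz_k,p)^2>(pq-1)z_k$, that is,
\[
\frac{pq-1}{pq}<\frac{z_k}{p/q}<\frac{pq}{pq-1}.
\]
Therefore the centers converge to $z_\infty$.
\end{proof}

\subsection{Ascending staircases}

\begin{prop}\label{prop:asc}
If no well-placed class with center $<z_\infty$ touches $\bu(b)$, then $H_b$ has an ascending staircase whose steps converge to $z_\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:qp}, a fraction $p/q$ in lowest terms with $pq\equiv3\pmod4$ is not the center of any class. Such fractions are dense, so choose one, $z$, just below $z_\infty$. Since $\ell_b(z)<V_b(z)\le c_b(z)$, Theorem~\ref{thm:bound} gives a well-placed $\bE$ with $\mu_\bE(z)\ge V_b(z)$. Moving $z$ slightly towards the center of $\bE$ makes this inequality strict. Now apply Lemma~\ref{lem:steps}.
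\end{proof}

\subsection{Descending staircases}\label{ss:desc}

\begin{prop}\label{prop:desc}
Suppose that $b\ne0,1/3$, that $z_\infty$ is irrational, and that no well-placed class with center $>z_\infty$ touches $\bu(b)$. Then $H_b$ has a descending staircase whose steps converge to $z_\infty$.
\end{prop}

\begin{proof}
{\bf Step 1.} {\it There are pairs $\bE',\bE$ of well-placed classes of sign $\eps$ with $\chi(\bE',\bE)=0$, such that the centers $p/q$ of the classes $\bE$ decrease to $z_\infty$, and
\begin{equation}\label{eq:order}
p_0/q_0<z^+_{\bE'}\le z_\infty<z^-_\bE ,
\end{equation}
where $p_0/q_0$ is the lower parent of $p/q$.}

By Propositions~\ref{prop:rat} and~\ref{prop:block}, every rational $x$ near $z_\infty$ lies in the interval of a well-placed class of sign $\eps$ whose center is an ancestor of $x$. None of these intervals contains $z_\infty$.

Apply this first to the ancestors $x>z_\infty$ of $z_\infty$. The resulting classes $\bE$ are centered at ancestors of $z_\infty$, and $z^-_\bE>z_\infty$ by hypothesis. So infinitely many of them are distinct, and their centers tend to $z_\infty$. The lower parents $p_0/q_0$ of these centers are ancestors of $z_\infty$ that tend to $z_\infty$ from below.

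Now apply the same fact to $x=p_0/q_0$. We obtain a class $\bE'$ that satisfies \eqref{eq:order}. Its center is an ancestor of $p_0/q_0$ lying below $z_\infty$, and so is at most $p_0/q_0$. Proposition~\ref{prop:two}~(ii) gives $\chi(\bE',\bE)=0$.

\medskip
\noindent{\bf Step 2.} {\it Define $\omega>1$ by $\omega+1/\omega=|t'|$. For all but finitely many of these pairs, $\omega^2>p/q$ implies $\mu_\bE(p/q)>\ell_b(p/q)$.}

Let $\bu=\bu_\eps(z^+_{\bE'})$, and let $A,B,\tau$ be as in \eqref{eq:AB}. Then $A<0<B$ by Lemma~\ref{lem:int}. The three vectors $\bE$, $\bu$ and $\bT-t'\bE'$ lie in the plane $\chi(\bE',\cdot)=0$. Hence
\[
t'\det(\bE',\bE,\bu)=\det(\bT,\bE,\bu)=8[\bE,\bu]=8(B-A).
\]
So \eqref{eq:gram}, applied to $\bE',\bE,\bu$, gives $-AB=(B-A)^2/t'^2$. This means that $-B/A=\omega^{\pm2}$.

By \eqref{eq:order}, $B-A=p-qz^+_{\bE'}<1/q_0$ tends to $0$, while $|\tau|$ tends to $h(z_\infty)>0$. So eventually \eqref{eq:star} gives $A+B>0$, and then $B=-\omega^2A$. Thus $\omega^2>p/q$ implies $pA+qB>0$. By \eqref{eq:AB}, the function
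\[
f(z):=\frac{p\,\chi(\bu_\eps(z),\bE)+q\,\chi(\bE,\bu_\eps(z))}{1+z}
=\frac18\Bigl((p+q)\,|t|\,\frac{h(z)}{1+z}-\sigma\Bigr)
\]
is increasing. It is positive at $z^+_{\bE'}$, and hence at $z_\infty$. But
\[
f(z_\infty)=pq-\frac{(p+q)(d-mb)}{3-b},
\]
which is positive exactly when $\mu_\bE(p/q)>\ell_b(p/q)$.

\medskip
\noindent{\bf Step 3.} {\it The proposition holds unless $\eps=1$ and $z_\infty=z^+_{\bB_0}$.}

By Step~2 and Lemma~\ref{lem:steps}, it suffices to show that eventually $\omega^2>p/q$.

Suppose first that $z_\infty$ is not the upper endpoint of the interval of a well-placed class of sign $\eps$. By \eqref{eq:order}, each $\bE'$ then occurs only finitely often. So the centers $p'/q'$, being ancestors of $z_\infty$, tend to $z_\infty$. Hence $t'^2=q'^2h(p'/q')^2+8\to\infty$, and $\omega\to\infty$.

Otherwise, by Proposition~\ref{prop:two}~(i), the class $\bE'$ is eventually constant, with $z^+_{\bE'}=z_\infty$. We must show that $\omega^2>z_\infty$. Since $|t'|\ge3$ we have $\omega^2\ge\phi^4$. So we may assume that $z_\infty\ge\phi^4>6$, and hence $\eps=1$. By Lemma~\ref{lem:Bn} and Proposition~\ref{prop:two}~(i), the interval $I_{\bE'}$ contains no even integer other than its center. As $\bE'\ne\bB_0$, it follows that $p'/q'>6$ and $z_\infty\le p'/q'+2$. Now
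\[
t'^2\ \ge\ h(p'/q')^2+8=(p'/q'-3)^2 .
\]
Therefore $t'\ge4$ and $z_\infty\le t'+5\le t'^2-3<\omega^2$.

\medskip
\noindent{\bf Step 4.} {\it The proposition holds when $\eps=1$ and $z_\infty=z^+_{\bB_0}$.}

Here we show directly that the centers of the classes $\bE$ in Step~1 are eventually steps. These classes, and also $\bu(b)$, lie in the plane $\chi(\bB_0,\cdot)=0$, which has equation $6q=3d-2m$. On this plane
\[
36\,\chi(\bx,\bx)=9d^2-42dm+44m^2=44(m-db_+)(m-db_-),\qquad b_\pm=\frac{21\pm3\sqrt5}{44}.
\]
As $\bu(b)$ is null and $b_-<1/3$, we have $b=b_+=0.629\ldots$. Since $\bE/q\to\bu(b)$ and $\chi(\bE,\bE)=1$, we find that $m/d\to b$ and
\[
\kappa:=d(m-db)\ \longrightarrow\ \frac{36}{44(b_+-b_-)}=\frac6{\sqrt5}=2.683\ldots.
\]
So for all but finitely many $\bE$ we have $1-\kappa m/d>-0.7$ and $\kappa-b>2$. Also $m-db\to0$, so the equality case of \eqref{eq:CS} shows that eventually $\la:=\mu_\bE(p/q)>V_b(p/q)$.

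Fix such an $\bE$. Let $\bG\ne\widetilde\bE$ be an ordered exceptional class, with first two coefficients $(d',m')$. We claim that $\nu_{\bG,b}(p/q)<\la$.

Suppose that $m'>0.35\,d'$. The class $\alpha$ for this $\la$ and for $z=p/q$ satisfies
\[
q\alpha=\widetilde\bE+(q\la-d)L-(q\la b-m)E_0 .
\]
Using $\widetilde\bE\cdot\bG\ge0$ and $pq=d^2-m^2+1$, we get
\[
(d-mb)\,q\,\alpha\cdot\bG\ \ge\ (1-\kappa m/d)\,d'+(\kappa-b)\,m'\ \ge\ -0.7\,d'+2m'\ >\ 0 ,
\]
which is the claim.

Suppose instead that $m'\le0.35\,d'$. If $\nu_{\bG,b}(p/q)>V_b(p/q)$, then \eqref{eq:CS} gives
\[
0.27\,d'<d'b-m'<\sqrt{1-b^2}<0.78 .
\]
Hence $d'\le2$, so $m'=0$, and then $d'=1$. But in that case $\sum m_i^2=2$, and $\nu_{\bG,b}\le2<V_b(p/q)$, a contradiction. This proves the claim.

By Theorem~\ref{thm:crit} and local finiteness, $c_b=\nu_{\widetilde\bE,b}$ near $p/q$. Every rational $z$ near $p/q$ has $p/q$ as an ancestor, so the curve $\widetilde\Gamma_\bE\subset Y_z$ has class $\widetilde\bE$. By \eqref{eq:aE}, $\nu_{\widetilde\bE,b}=\mu_\bE$ near $p/q$. Thus $p/q$ is a step.
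\end{proof}

\section{Proof of the main theorem}

\subsection{Effect of symmetries}\label{ss:symm}
Following \cite{MM}, we let the shift and the reflection act linearly by
\[
S(p,q,t)=(6p-q,\ p,\ -t),\qquad R(p,q,t)=(6p-35q,\ p-6q,\ -t).
\]
A {\bf symmetry} is an element $g$ of the group that they generate. For $b,b'\in[0,1)$ we say that $g$ {\bf takes} $b$ to $b'$ if $g\bu(b)$ is a multiple of $\bu(b')$. Thus $S$ and $R$ act on $\acc(b)$ as in the introduction, and they change the sign of $b$.

\begin{prop}\label{prop:symm}
If a symmetry takes $b$ to $b'$, then $b\in\Block$ if and only if $b'\in\Block$.
\end{prop}

\begin{proof}
Both generators preserve $\sigma$ and $t^2$, and they have determinants $1$ and $-1$ on the $(p,q)$-plane. So they preserve the symmetric part of $\chi$, and they preserve its skew part up to sign. Hence
\[
\chi(S\bx,S\bx')=\chi(\bx,\bx'),\qquad \chi(R\bx,R\bx')=\chi(\bx',\bx).
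\]
The integral vectors $(d,m,p,q)$ are those with $p,q,t$ integral and $8\mid3(p+q)+t$, and both generators preserve this lattice. They also preserve the component $\{\sigma>0,\ p>q\}$ of $\{\sigma>0\}$, since $S(1,0)=(6,1)$ and $R(7,1)=(7,1)$. The vectors $\bu(b)$ and $\bu(b')$ lie over the closure of this component, so $g\bu(b)$ is a positive multiple of $\bu(b')$.

Suppose that $b\in\Block$. Apply $g$ to the well-placed class that blocks $\bu(b)$, and call the result $\bE=(d,m,p,q)$. This is an integral vector with $\chi(\bE,\bE)=1$, and $p>q$ are coprime. The numbers $A,B$ in \eqref{eq:AB}, formed with $\bu=\bu(b')$, are both positive.

If $q=0$, then $\bE=(0,-1,1,0)$, and $A=-\la b'\le0$. If $q<0$, then $t^2=(p-3q)^2-8(q^2-1)$ gives $|t|\le p-3q$. Since $|\tau|<z-3$, we get
\[
8A\le(p-3q)(z-3)-(1+z)(p+q)+8qz=-4(p-q)+4q(1+z)<0 .
\]
Both cases are impossible. So $q>0$, and $\bE$ is a quasi-perfect class that blocks $\bu(b')$. Since $\mu_{\bE,b'}\le c_{b'}$, we conclude that $b'\in\Block$. For the converse, use $g^{-1}$.
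\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of part {\rm(i)}]
The set $\Block$ is open by Proposition~\ref{prop:block}, and it is invariant by Proposition~\ref{prop:symm}. By Proposition~\ref{prop:rat} it contains every $b$ for which $\acc(b)$ is rational and not special. The special points accumulate only at $\amin$, so these $b$ are dense.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
By Proposition~\ref{prop:rat}, $z_\infty=\acc(b)$ is irrational. If $b=0$ or $1/3$, then $H_b$ has an ascending staircase by Propositions~\ref{prop:block}~(i) and~\ref{prop:asc}.

Now let $b\ne0,1/3$. By Lemmas~\ref{lem:touch} and~\ref{lem:int}, a well-placed class $\bE$ touches $\bu(b)$ exactly when $b$ is an endpoint of the component $J_\bE$ of $\Block$. By Proposition~\ref{prop:two}~(i), there is at most one such class. If there is none, then Propositions~\ref{prop:asc} and~\ref{prop:desc} both apply. If there is one, then its center and the interval $I_\bE=\acc(J_\bE)$ lie on one side of $z_\infty$. One of these two propositions then gives a staircase on the other side.
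\end{proof}

\begin{proof}[Proof of part {\rm(iii)}]
Identify $(1/3,1)$ with $(\amin,\infty)$ by means of $\acc$, and let $Z$ be the set of points of $[2n+6,2n+8]$ that are not blocked. By part (i), $Z$ is compact and nowhere dense. By Lemma~\ref{lem:Bn}, the points $2n+6$ and $2n+8$ lie in different components of $\Block$. So $Z$ is nonempty and lies in the open interval $(2n+6,2n+8)$. An isolated point of $Z$ would be a common endpoint of two components, which Proposition~\ref{prop:block}~(ii) excludes.

Thus $Z$ is a Cantor set. Hence there is an increasing homeomorphism from $[2n+6,2n+8]$ to $[-1,2]$ that takes $Z$ onto $C$.
\end{proof}

\begin{proof}[Proof of part {\rm(iv)}]
If a staircase of $H_b$ accumulates at $z$, then $z=\acc(b)$ and $b\notin\Block$ by \cite[Thm.~1.13]{AADT}. If $z$ is rational, Proposition~\ref{prop:rat} shows that $z$ is special and that $c_b$ is constant just to the left of $z$. So the staircase is descending.
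\end{proof}

\begin{rmk}
Theorem~\ref{thm:bound} also gives a quick proof of the result of Magill--Pires--Weiler \cite{MPW} that $c_{1/3}(z)=3(1+z)/8$ on $[\amin,6]$, so that $H_{1/3}$ has no descending staircase. When $b=1/3$, a class with center $p/q>\amin$ has
\[
\mu_{\bE,b}(p/q)=\frac{3p}{p+q}<\frac{3(p+q)}{8q}=\ell_b(p/q),
\]
and hence $\mu_{\bE,b}<\ell_b$ everywhere. A well-placed class with smaller center has constant obstruction on $[\amin,\infty)$, and it lies below $\ell_b$ there by Proposition~\ref{prop:block}~(i). So $c_b\le\ell_b$ on $[\amin,\infty)$. On $[5,6]$ the Diophantine class $3L-E_0-2E_1-E_2-\dots-E_6$ has obstruction $\ell_b$, which gives the reverse inequality. \er
\end{rmk}

\end{document}
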